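\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Sharp Bounds for Directed Maximum Leaf Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to an additive constant, how many leaves can be guaranteed in a rooted spanning tree of a digraph of order $n$ with minimum in-degree at least $3$. The answer is $2\sqrt n+O(1)$ for strong digraphs. It is $\sqrt n+\frac12\log_3n+O(1)$ for those digraphs in the family $\cal L$ of Alon, Fomin, Gutin, Krivelevich and Saurabh that have such a tree. For oriented graphs with minimum in-degree at least $2$, the two answers are $\sqrt{8n/3}+O(1)$ and $\sqrt{2n/3}+\frac12\log_2n+O(1)$. In all four cases the best earlier lower bound was $\sqrt n/4$. For larger minimum in-degree $\delta$ we give upper and lower bounds whose leading coefficients agree asymptotically as $\delta$ grows.
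\end{abstract}

\section{Introduction}

A connected graph of order $n$ and minimum degree at least $3$ has a spanning tree with at least $n/4+2$ leaves, and this is tight \cite{KW}. We look for equally precise statements about digraphs.

An {\em out-tree} of a digraph $D$ is a subtree whose arcs all point away from one vertex, its {\em root}. Its vertices of out-degree zero are {\em leaves}, and a spanning out-tree is an {\em out-branching}. Let $\ell(D)$ and $\ell_s(D)$ be the largest numbers of leaves in an out-tree and in an out-branching of $D$, with $\ell_s(D)=0$ if there is no out-branching. Following \cite{A07}, let $\cal L$ consist of the digraphs with $\ell_s(D)\in\{0,\ell(D)\}$. Every strong digraph is in $\cal L$.

For $\delta\ge2$, call $D$ {\em $\delta$-admissible} if it has an out-branching, its minimum in-degree is at least $\delta$, and, when $\delta=2$, it is an oriented graph (it has no directed 2-cycle). The last condition excludes the doubled cycles, for which $\ell=2$. Let $f_\delta(n)$ be the minimum of $\ell_s(D)$ over the $\delta$-admissible digraphs $D\in\cal L$ of order $n$, and let $g_\delta(n)$ be the minimum over the strong ones. Three lines of earlier work bear on these functions.

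\begin{itemize}
\item Alon, Fomin, Gutin, Krivelevich and Saurabh \cite{A07} proved that $f_\delta(n)\ge(n/2)^{1/5}-1$ for $\delta=2,3$ and asked for better bounds. In \cite{A09} they obtained $(n/4)^{1/3}-1$, and they showed that $g_3(n)=O(\sqrt n)$ for infinitely many $n$.

\item Bonsma and Dorn \cite{BD} found the right exponent: every 2- or 3-admissible digraph has $\ell(D)\ge\sqrt n/4$. They deduced that $\ell_s(D)\ge\sqrt n/12$ if $D$ has no {\em useless} arc, that is, no arc missed by all out-branchings. To our knowledge these are the best bounds to date. The proof splits a locally optimal out-branching into paths and estimates their number and their lengths separately, losing a constant factor in each estimate.

\item Daligault and Thomass\'e \cite{DT} proved linear lower bounds for rooted 2-connected digraphs, and Bonamy et al.\ \cite{BKPS} proved related bounds that allow cut vertices. Their ideas enter our error term. They do not give the main term, since almost all vertices of our extremal digraphs are cut vertices.
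\end{itemize}

\medskip
\noindent{\bf Our Contribution.} We settle both cases of the theorem of \cite{A07} up to an additive constant. Theorems \ref{lower} and \ref{upper} give
\begin{align*}
f_2(n)&=\sqrt{2n/3}+\tfrac12\log_2n+O(1), & g_2(n)&=\sqrt{8n/3}+O(1),\\
f_3(n)&=\sqrt n+\tfrac12\log_3n+O(1), & g_3(n)&=2\sqrt n+O(1).
\end{align*}
The lower bounds on $f_\delta$ hold for $\ell(D)$ in every $\delta$-admissible digraph. Those on $g_\delta$ hold for $\ell_s(D)$ in every $\delta$-admissible digraph without useless arcs. For each fixed $\delta\ge4$ we obtain
\begin{align*}
\sqrt{c_\delta n}-O(1)&\le f_\delta(n)\le\sqrt{c'_\delta n}+O(\log n),\\
2\sqrt{c_\delta n}-O(1)&\le g_\delta(n)\le2\sqrt{c'_\delta n}+O(1).
\end{align*}
Here $c_\delta$ and $c'_\delta$ are not equal, but both are $\delta-(1+o(1))\ln\delta$ as $\delta\to\infty$.

The proof studies strong subdigraphs that are entered by a single arc. They form a nested family, and all but $O(\ell(D))$ vertices are heads of their entering arcs. Each minimal member contributes a fixed number of leaves. Each chain of members contributes leaves in proportion to its length, provided it is traversed from the inside out. We find the exact rates for $\delta=2,3$ and show that the two contributions add up.

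\section{Preliminaries}

Digraphs have no loops or parallel arcs, paths are directed, and $D[X]$ is the subdigraph induced by $X$. We write $x^+=\max\{x,0\}$. The integer $\delta\ge2$ is fixed, and implied constants depend only on $\delta$. Put
\[
\tau=\max\{2,\delta-1\},\qquad
\rho=\begin{cases}1/3&\mbox{if }\delta=2,\\ \max\{1/2,\ 1-(1+\ln\tau)/\tau\}&\mbox{if }\delta\ge3.\end{cases}
\]
Thus $\rho\tau=\delta/3$ for $\delta=2,3$.

The {\em excess} of a vertex $v$ in an out-tree $T$ is $(d^+_T(v)-1)^+$. The number of leaves of $T$ is one plus the total excess. Every out-tree extends to an out-tree on all vertices reachable from its root, and no excess decreases in the process.

Suppose that all vertices of $D$ are reachable from $r$. A vertex $x$ {\em dominates} $v$ if every path from $r$ to $v$ contains $x$. Dominance is the ancestor relation of a tree rooted at $r$, the {\em dominator tree}. Two facts follow at once from the definition.
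\begin{enumerate}
\item[(D1)] If $x$ dominates $v\ne x$, then $x$ dominates every in-neighbor of $v$.
\item[(D2)] If $x$ dominates $v$, then $x$ dominates all vertices that follow it on a path from $r$ to $v$.
\end{enumerate}

\begin{proposition}[Georgiadis and Tarjan \cite{GT}]\label{div}
There are out-branchings $T_1,T_2$ rooted at $r$ such that, for every $v$, the paths from $r$ to $v$ in $T_1$ and $T_2$ share only dominators of $v$.
\end{proposition}

A vertex is {\em regular} in an out-branching $T$ if each of its in-neighbors in $D$ is its parent or one of its descendants in $T$. The next lemma combines two arguments from \cite{DT}.

\begin{lemma}\label{irr}
If no out-branching rooted at $r$ has more than $k$ leaves, then each of them has at most $6k$ irregular vertices.
\end{lemma}
\pf Take a preorder of such an out-branching $T$, and the preorder obtained by reversing the order of the children at every vertex. A non-descendant of $v$ precedes $v$ in at least one of the two. So in one of these orders, a set $M$ containing at least half of the irregular vertices has two earlier in-neighbors per vertex. Every vertex except $r$ has at least one.

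Delete one earlier in-neighbor of each vertex outside $M\cup\{r\}$. More than $|M|$ vertices remain. For each vertex of $M$, fix two earlier in-neighbors, and join them by an edge if both remain. By Tur\'an's theorem the resulting graph has an independent set $S$ with $|S|\ge|M|/3$. Every vertex except $r$ has an earlier in-neighbor outside $S$, which we take as its parent. All vertices of $S$ are then leaves, so $|M|\le3k$.\qed

\section{Lower Bounds on $\ell(D)$ and $\ell_s(D)$}

In this section $D$ is a $\delta$-admissible digraph of order $n$, and $r$ is the root of one of its out-branchings.

\subsection{Sets Entered by One Arc}

A {\em pocket} is a set $X\subseteq V(D)\setminus\{r\}$ such that $D[X]$ is strong and exactly one arc enters $X$. The head of that arc is the {\em gate} of $X$. Pockets are special cases of the loops of a flow graph (see \cite{GT}). Since $\delta\ge2$, every pocket has at least two vertices.

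\begin{lemma}\label{lam}
\begin{enumerate}
\item[(a)] Any two pockets are disjoint or nested.
\item[(b)] A pocket that contains the gate of a pocket $X$ contains $X$.
\item[(c)] If $v\ne r$ dominates all its in-neighbors but one, then $v$ is a gate.
\end{enumerate}
\end{lemma}
\pf (a) Suppose that pockets $X$ and $Y$ meet and are not nested. As $D[X]$ is strong, the arc entering $Y$ starts in $X$. Likewise the arc entering $X$ starts in $Y$. Then no arc enters $X\cup Y$, although $r$ lies outside it.

(b) Otherwise that pocket is a proper subset of $X$. It is then entered both by the arc entering $X$ and by an arc of $D[X]$.

(c) Let $X$ be the set of vertices that can reach $v$ by a path all of whose vertices are dominated by $v$. By (D2), $D[X]$ is strong. By (D1), exactly one arc enters $X$, and its head is $v$.\qed

The pockets thus form a forest, in which the {\em children} of $X$ are the maximal pockets properly contained in $X$. Distinct pockets have distinct gates. We call the minimal pockets {\em cores} and denote their number by $t$. Let $k$ be the largest number of leaves in an out-tree whose root is $r$ or lies in a pocket.

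\begin{lemma}\label{core}
Let $X$ be a pocket with gate $g$.
\begin{enumerate}
\item[(a)] $D[X]$ has an out-branching rooted at $g$ with at least $\tau+1$ leaves.
\item[(b)] If $\delta=2$, then at least four vertices of $X$ occur as leaves of out-branchings of $D[X]$ rooted at $g$.
\end{enumerate}
\end{lemma}
\pf (a) Grow an out-branching of $D[X]$ from $g$. At each step, {\em expand} a leaf that has out-neighbors in $X$ outside the tree, by attaching all of them to it. Just before a vertex is attached, each of its in-neighbors is a leaf or is outside the tree. Let $v$ be attached in the last step, with parent $p$. Its other in-neighbors are leaves of the final tree, which therefore has at least $\delta$ leaves. This suffices if $\delta\ge3$.

Let $\delta=2$, and suppose that no out-tree of $D[X]$ rooted at $g$ has three leaves. The final leaves are $v$ and an in-neighbor $u$ of $v$. If $u$ was also attached in the last step, then in the same way $v$ is an in-neighbor of $u$, giving a 2-cycle. So before the last step the leaves were $p$ and $u$, and only $v$ was missing. Neither $p$ nor $u$ is an out-neighbor of $v$.

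Let $p'$ be the vertex expanded in the preceding step. If that step attached both $p$ and $u$, then each of them must be the second in-neighbor of the other, again giving a 2-cycle. If it attached only one of them, say $p$, then $up$ is an arc. Expanding $u$ instead of $p'$ then gives the three leaves $p',p,v$.

(b) Consider the dominator tree of $D[X]$ with root $g$. Each of its leaves is a leaf of some out-branching of $D[X]$ rooted at $g$, so suppose that it has at most three. Let $x$ be a deepest non-leaf and let $Y$ be its set of children. By (D1), all in-neighbors of vertices of $Y$ lie in $Y\cup\{x\}$, so $|Y|\ge3$. Hence the dominator tree consists of a path from $g$ to $x$ and the three leaves in $Y$. Now $x$ has only one in-neighbor outside $Y$. So the four vertices of $Y\cup\{x\}$ span at least seven arcs, which is impossible in an oriented graph.\qed

Suppose that an out-tree contains a core $G$ and is rooted outside it. Then it induces an out-branching of $D[G]$ rooted at the gate, and we may exchange this for any other such out-branching. Making the exchange in every core of an out-branching rooted at $r$, we obtain
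\begin{equation}\label{tk}
k\ge\tau t+1.
\end{equation}

\begin{lemma}\label{nongate}
All but $O(k)$ vertices of $D$ are gates.
\end{lemma}
\pf Let $v\ne r$ be a non-gate, with parent $x$ in the dominator tree. By Lemma \ref{lam}(c), $v$ has an in-neighbor other than $x$ that it does not dominate. By (D1), this in-neighbor is dominated by $x$, so $v$ has a sibling in the dominator tree. In a rooted tree with $\lambda$ leaves, fewer than $2\lambda$ vertices have siblings. It therefore suffices to show that the dominator tree has $O(k)$ leaves. We call its other vertices {\em cut vertices}.

Take $T_1,T_2$ from Proposition \ref{div}. By Lemma \ref{irr} we need only count the leaves $v$ of the dominator tree that are regular in both. Let $p_i$ be the parent of $v$ in $T_i$. No in-neighbor of $v$ is a descendant of $v$ in both trees, since $v$ would dominate it. By regularity, every in-neighbor of $v$ is thus $p_1$ or $p_2$. This finishes the proof for $\delta\ge3$.

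Let $\delta=2$. Then $p_2\ne p_1$, so $p_2$ is a descendant of $v$ in $T_1$. Let $x_1$ be the child of $v$ in $T_1$ on the way to $p_2$. There is no 2-cycle, so $x_1\ne p_2$. Define $x_2$ symmetrically. Discarding at most $12k$ further vertices $v$, we may assume that $x_1$ is regular in $T_2$ and $x_2$ is regular in $T_1$.

As $v$ does not dominate $x_1$, it is not the parent of $x_1$ in $T_2$. Hence $x_1\ne x_2$, and $v$ is a descendant of $x_1$ in $T_2$. So $x_1$ is an ancestor of $p_2$ in both trees, and is therefore a cut vertex. The same holds for $x_2$. Neither $x_i$ dominates $v$, so by (D1) neither dominates the other. Also by (D1), their parents in the dominator tree both dominate $v$, so these parents are comparable. If, say, the parent of $x_1$ dominates that of $x_2$, then $x_1$ has a sibling that dominates $x_2$, and this sibling is a cut vertex.

Thus $v$ is the parent, in $T_1$ or $T_2$, of a vertex that has a sibling in the subtree $\Delta$ of the dominator tree formed by the cut vertices. It remains to show that $\Delta$ has at most $k$ leaves.

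Let $x$ be a leaf of $\Delta$. By (D2), $x$ dominates one of its out-neighbors $y$, and $y$ is not a cut vertex. Let $y'\ne x$ be an in-neighbor of $y$, and take a path from $r$ to $y'$ that avoids $y$. By (D1) and (D2), this path contains a second out-neighbor of $x$ dominated by $x$. In an out-branching rooted at $r$, make $x$ the parent of these two out-neighbors. The leaves of $\Delta$ dominate disjoint sets, so this can be done for all of them at once. Each then has positive excess, and there are fewer than $k$ of them.\qed

A pocket $X$ with gate $v$ is {\em thin} if $X\setminus\{v\}$ is a pocket, and {\em thick} otherwise. In the thin case, the arc entering $X\setminus\{v\}$ starts at $v$. Cores are thick and contain no gate of a thin pocket. Let $E$ be the set of vertices that are not gates of thin pockets. For a thick pocket $X$, let $h(X)$ be the number of its children plus the number of its vertices that lie in no child. Then
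\begin{equation}\label{err}
|E|=O(k),\qquad \sum_{X\ {\rm thick}}h(X)=O(k).
\end{equation}
Indeed, the vertices of $X$ that lie in no child are its gate and possibly some non-gates, and each non-gate occurs in this way for at most one $X$. A thick pocket has such a non-gate or has at least two children. Since the forest has $t$ leaves, there are $O(k)$ thick pockets by (\ref{tk}) and Lemma \ref{nongate}. Their children number at most $t$ more than they do.

\subsection{Chains of Pockets}

Let every pocket that is not a core select one child. This partitions the pockets into $t$ {\em towers} $X_1\supset\cdots\supset X_s$, where $X_{i+1}$ is the selected child of $X_i$ and $X_s$ is a core. For a given tower, let $v_i$ be the gate of $X_i$, let $U=\{v_i: X_i\mbox{ is thin}\}$, and let $h$ be the sum of $h(X_i)$ over its thick members.

\begin{lemma}\label{tower}
$D[X_1]$ has an out-branching rooted at $v_s$ with at least $\rho|U|-2h$ leaves in $U$.
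\end{lemma}
\pf We will mark some vertices of $U$. Let $L$ be the set of those that remain unmarked at the end. Call a vertex {\em accessible} if it can be reached from $v_s$ in $D[X_1]$ without using an arc whose tail is in $L$. We need all of $X_1$ to be accessible and $L$ to be large. All of $X_s$ is accessible in any case.

For each thick $X_i$ with $i<s$, choose one arc of $D[X_i]$ into each vertex of $X_i\setminus X_{i+1}$, so that the chosen arcs make these vertices reachable from $X_{i+1}$. Mark the tails that lie in $U$. These tails lie in $X_{i+1}$, and an arc from $X_{i+1}$ into another child of $X_i$ ends at the gate of that child. So at most $h$ vertices are marked in total. Whatever we mark later,
\begin{equation}\label{thick}
\mbox{if $X_i$ is thick and all of $X_{i+1}$ is accessible, then so is all of $X_i$.}
\end{equation}

If $X_i$ is thin, then $v_iv_{i+1}$ is an arc, and $v_i$ has at least $\delta-1$ in-neighbors in $X_{i+1}$. We call them its {\em suppliers}. We now give two ways to complete the marking.

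{\em Random marking} ($\delta\ge3$). This is the standard argument for dominating sets \cite{AS}. Mark each vertex of $U$ independently with probability $p=(\ln\tau)/\tau$. Then, for each vertex of $U$ whose suppliers are all unmarked members of $U$, mark one supplier. The expected number of new marks is at most $(p+(1-p)^\tau)|U|\le|U|(1+\ln\tau)/\tau$. Every vertex of $U$ now has a supplier outside $L$, so all of $X_1$ is accessible by downward induction on $i$. For some outcome, $|L|\ge(1-(1+\ln\tau)/\tau)|U|-h$.

{\em Greedy marking.} We work in rounds. Each round starts at the least index $a$ such that $X_a$ is thin and $a$ is beyond all earlier rounds. At any moment of the round, $b$ denotes the least index $b\ge a$ such that $X_b$ is thick or $v_b$ is unmarked. Put $x=v_a$ and repeat the following step.
\begin{quote}
Choose a supplier $y$ of $x$, different from $v_b$ if possible. If $y\in U\cap\{v_a,\ldots,v_b\}$, mark $y$ (unless it is already marked), update $b$, and replace $x$ by $y$. Otherwise mark $y$ if it lies in $U$, and end the round at the index $b$.
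\end{quote}
The index of $x$ increases, so the round ends. At that point $v_a,\ldots,v_{b-1}$ are marked and the last supplier $y$ lies in $X_b\setminus L$. If $X_b$ is thin, then $y\in X_{b+1}$, and $v_b\in L$ because later rounds mark only larger indices.

Suppose that $b=s$ or that all of $X_{b+1}$ is accessible. Then $y$ is accessible, by (\ref{thick}) if necessary. The values of $x$, in reverse order, lead from $y$ to $v_a$, and the path $v_a\ldots v_b$ leads on from there. None of these arcs starts in $L$, so all of $X_a$ is accessible. Downward induction and (\ref{thick}) show that all of $X_1$ is accessible.

Call a mark {\em forced} if it is put on $v_b$ in a step that does not end the round. There are at most $|L|+h$ rounds, so at most $|L|+2h$ marks are not forced. If $\delta\ge3$, then $x$ has two suppliers and no mark is forced. Hence $|U|\le2|L|+2h$.

Let $\delta=2$. When $v_b$ receives a forced mark, we have $x=v_i$ with $a\le i\le b-2$, because there is no 2-cycle. So $v_{b-1}$ is already marked, and $x$ jumps over it. Its mark is not forced, since a vertex with a forced mark is a value of $x$ in the round covering its index. Thus the forced marks inject into the others, and $|U|\le|L|+2(|L|+2h)$.

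In each case one of the two markings gives $|L|\ge\rho|U|-2h$.\qed

For a core $G$, let $R(G)$ be the number of cores reachable from $G$, including $G$ itself.

\begin{lemma}\label{main}
$\rho n\le\sum_G\big(k-\tau R(G)\big)+O(k)$, where the sum is over all cores.
\end{lemma}
\pf Treat the towers in non-increasing order of $|X_1|$. For the current tower, let $G=X_s$, let $F$ be the out-branching from Lemma \ref{tower}, and let $L$ be the set of its leaves in $U$. Let $Y$ be the set of vertices outside $U$ that have a child in $U$ in $F$.

A vertex $y\in Y\cap E$ is {\em new} if it was not in the set $Y$ of an earlier tower. In that case choose one of its children in $U$ and call it $\pi(y)$. Let $\mu$ be the number of new vertices. The map $\pi$ is injective, and the numbers $\mu$ of all towers sum to at most $|E|$.

Let $y\in Y\cap E$ not be new. Then $\pi(y)$ is the gate of a member $X'_j$ of an earlier tower, and $X_1\subset X'_1$ because both contain $y$. If $\pi(y)$ were in $X_1$, then $X'_j\subseteq X_1\subset X'_1$, and $X_1$ would belong to the earlier tower. So $\pi(y)\notin X_1$, and adding all these arcs $y\pi(y)$ to $F$ gives an out-tree. Extend it to all vertices reachable from $G$. In each core other than $G$ that it contains, substitute the out-branching of Lemma \ref{core}(a). Call the result $T$. The substitutions do not affect arcs that have a gate of a thin pocket as an end.

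We claim that every $y\in Y$ that is not new has a child outside $U$ in $T$. For $y\in E$, this child is $\pi(y)$. Otherwise $y$ is the gate of a thin pocket $Z\subseteq X_1$ that is not in the tower. Then $Z$ does not contain $G$, so it contains no $v_j$. In particular, the root of $F$ is outside $Z$. Hence $F$ contains the only arc entering $Z\setminus\{y\}$, which proves the claim.

Let $m$ be the number of arcs of $F$ that enter $U$. Each vertex of $U$ has a parent in $F$, so the out-degrees in $F$ of the vertices of $U$ sum to at least $|U|-m$. Hence their total excess, in $F$ and so also in $T$, is at least $|L|-m$.

Now consider the vertices outside $U$. If we ignore their arcs into $U$, the cores give them a total excess of at least $\tau(R(G)-1)$. By the claim, restoring these $m$ arcs adds at least $m-\mu$. Therefore
\[
k\ge|L|+\tau(R(G)-1)-\mu\ge\rho|U|+\tau R(G)-\tau-2h-\mu .
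\]
The sets $U$ of the towers partition $V(D)\setminus E$. Summing over the towers and using (\ref{tk}) and (\ref{err}) gives the lemma.\qed

\begin{theorem}\label{lower}
Let $D$ be a $\delta$-admissible digraph of order $n$.
\begin{enumerate}
\item[(a)] We have $\ell(D)\ge\sqrt{\rho\tau n}-O(1)$. If $\delta\in\{2,3\}$, then
\[
\ell(D)\ge\sqrt{\delta n/3}+\tfrac12\log_\delta n-O(1).
\]
For $D\in\cal L$, the same bounds hold for $\ell_s(D)$.
\item[(b)] If $D$ has no useless arc, and in particular if $D$ is strong, then $\ell_s(D)\ge2\sqrt{\rho\tau n}-O(1)$.
\end{enumerate}
\end{theorem}
\pf (a) We have $\ell(D)\ge k$. By Lemma \ref{main} and (\ref{tk}), $\rho n\le k^2/\tau+O(k)$, which gives the first bound.

Now let $\delta\in\{2,3\}$, so that $\tau=2$, and take logarithms to base $\delta$. We may assume that $t\ge1$, since otherwise $n=O(k)$. Put $w=k-2t\ge1$. Let $T$ have the most leaves among the out-branchings rooted at $r$. Arrange the cores in a forest, in which the parent of $G$ is the last core met before $G$ on the path of $T$ from $r$. Let $c_0$ be the number of roots of this forest, and let $c_G$ be the number of children of $G$.

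Cutting $T$ at the gates of the cores divides its arcs into $t+1$ out-trees. The one rooted at $r$ has at least $c_0$ leaves. The one rooted at the gate of $G$, say $T_G$, has the gates of the $c_G$ children among its leaves. By Lemma \ref{core}(a) and the choice of $T$, it also has at least three leaves.

If $\delta=2$ and $c_G=3$, then $T_G$ has at least four leaves. This is clear if four arcs of $T$ leave $G$. Otherwise, by Lemma \ref{core}(b), an exchange inside $G$ produces a leaf in $G$ that is the tail of none of these arcs, in addition to the three gates.

So in every case $T_G$ has at least $3+\frac12(c_G-\delta)^+$ leaves. Adding up the excesses gives
\[
c_0+\sum_G(c_G-\delta)^+\le2w .
\]
Give the roots of the forest depth 1. Then at most $2w\delta^{j-1}$ cores have depth $j$, and at most $2w\delta^j$ have depth at most $j$. Every core reaches its descendants, so $\sum_GR(G)$ is at least the sum of all depths. Hence
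\[
\sum_GR(G)\ \ge\sum_{0\le j\le\log(t/w)}(t-2w\delta^j)\ \ge\ t\log(t/w)-4t .
\]
We substitute this in Lemma \ref{main} and use $2t=k-w$ and $t\log(k/t)=O(k)$:
\begin{align*}
2\rho n&\le2tk-4t\log(t/w)+O(k)\\
&\le k^2-2k\log k+(2w\log k+2k\log w-wk)+O(k).
\end{align*}
Since $2\log x\le x/2+O(1)$ and $w\le k$, the term in parentheses is at most $O(k)$. Thus $2\rho n\le(k-\log k+C)^2$ for a constant $C$. The first bound gives $\log k\ge\frac12\log n-O(1)$, and the second bound follows.

(b) Every out-branching is rooted in the strong component $S$ of $r$. A pocket not contained in $S$ is disjoint from $S$. Every out-branching would then use the arc entering it, and the other arcs into its gate would be useless. So all pockets lie in $S$. Consequently $k\le\ell_s(D)$, and $R(G)=t$ for every core $G$. Lemma \ref{main} now gives
\[
\rho n\le t(k-\tau t)+O(k)\le k^2/(4\tau)+O(k),
\]
as required.\qed

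\section{Upper Bounds on $\ell_s(D)$}

The examples in \cite{A09} consist of about $\sqrt n$ paths with backward arcs, each ending in a small clique, and all joined at one vertex. We use similar pieces. To reach the lower bounds we arrange them in a cycle or a tree, and we need a different pattern of backward arcs for oriented graphs.

A {\em block} consists of a path $u_1\ldots u_s$, a further vertex set $K$, and backward arcs. Exactly $\delta$ vertices of $K$ are called {\em ports}.
\begin{itemize}
\item For $\delta\ge3$, the set $K=\{u_{s+1},\ldots,u_{s+\delta}\}$ induces a complete digraph, and $u_s$ has an arc to each of its vertices. All of them are ports.
\item For $\delta=2$, let $K=\{a_1,a_2,a_3,a_4\}$, with arcs $u_sa_1$, $u_sa_2$, $a_1a_2$, $a_1a_3$, $a_2a_3$, $a_2a_4$, $a_3a_4$ and $a_4a_1$. The ports are $a_3$ and $a_4$.
\end{itemize}
Each $u_i$ with $i\le s$ receives $\delta-1$ {\em backward arcs} from later vertices of the path or from $K$, without creating a 2-cycle if $\delta=2$. A block is strong. All its in-degrees equal $\delta$, except that $u_1$ has in-degree $\delta-1$.

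\begin{lemma}\label{block}
Let $\sigma=1/3$ if $\delta=2$, and let $\sigma=(\delta-2)/(\delta-1)$ if $\delta\ge3$. For every $N\ge N_0=\delta+8$ there is a block $B$ of order $N$ with the following property. If vertices and arcs are added to $B$, and no new arc ends in $V(B)\setminus\{u_1\}$, then every out-tree containing $V(B)$ has at most $\sigma N+O(1)$ leaves in $B$.

As $\delta\to\infty$, the same holds with $\sigma=1-(1-o(1))(\ln\tau)/\tau$.
\end{lemma}
\pf Note that a nonempty set $Z\subseteq V(B)\setminus\{u_1\}$ contains the root whenever all its in-neighbors outside $Z$ are leaves.

For $\delta\ge3$, let $u_i$ receive backward arcs from $u_{i+1},\ldots,u_{i+\tau}$. Divide the path into intervals of $\tau$ vertices and a remainder. Suppose that two intervals consist entirely of leaves. Then the root lies strictly between the first vertex of the earlier interval and the first vertex of the later one. So at most two intervals consist entirely of leaves, which gives the bound.

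For $\delta=2$, let $m=\lfloor s/3\rfloor\ge2$, and put $z_i=u_{m+2i-1}$ and $y_i=u_{m+2i}$ for $1\le i\le m$. The backward arcs are $z_iu_i$ for $i\le m$, then $y_{i+1}z_i$ and $y_{i+1}y_i$ for $i<m$, and finally $a_3u_i$ for $3m-1\le i\le s$. For $2\le i\le m$, the vertices $u_{i-1}$ and $z_i$ are not both leaves unless $u_i$ is the root. If $y_i$ and $y_j$ are leaves and $j\ge i+2$, then the root lies in $\{z_{i+1},y_{i+1},\ldots,z_{j-1},y_{j-1}\}$. So at most four of the $y_i$ are leaves. Altogether there are at most $m+O(1)$ leaves in $B$.

For the last assertion we use a random construction in the spirit of \cite{Alon}. Fix $0<\varepsilon<1/2$, let $\tau$ be large, and put $\alpha=(1-2\varepsilon)(\ln\tau)/\tau$. We may assume that $s$ is large in terms of $\tau$. Keep the backward arcs described above for $i>s-\tau^2$. For each $i\le s-\tau^2$ independently, choose their tails as a random $\tau$-subset of $W_i=\{u_{i+1},\ldots,u_{i+\tau^2}\}$.

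Let $I$ be a set of at most $\alpha s$ vertices of the path. Since $\sum_i|I\cap W_i|\le\tau^2\alpha s$, at most $(1-\varepsilon)s$ indices satisfy $|I\cap W_i|>(1-\varepsilon)\tau\ln\tau$. So at least $\varepsilon s/2$ indices $2\le i\le s-\tau^2$ fail this inequality and also have $u_{i-1}\notin I$. For each of them, $u_i$ has no in-neighbor in $I$ with probability at least
\[
\Big(1-\frac{(1-\varepsilon)\ln\tau}{\tau-1}\Big)^{\tau}\ge\tau^{-1+\varepsilon/2}.
\]
Thus $I$ contains an in-neighbor of every $u_i$ with $2\le i\le s-\tau^2$ with probability at most $\exp(-\varepsilon s\tau^{-1+\varepsilon/2}/2)$. There are at most $\exp(2s(\ln\tau)^2/\tau)$ sets $I$, so for some outcome none of them has this property. On the other hand, the non-leaves on the path have it once we add at most one in-neighbor of the root. Hence at least $\alpha s-1$ vertices of the path are not leaves.\qed

\begin{theorem}\label{upper}
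Let $\sigma$ be as in Lemma \ref{block}. For all large $n$,
\begin{enumerate}
\item[(a)] $f_\delta(n)\le\sqrt{\sigma\tau n}+\frac{\tau}{4}\log_\delta n+O(1)$;
\item[(b)] $g_\delta(n)\le2\sqrt{\sigma\tau n}+O(1)$.
\end{enumerate}
\end{theorem}
\pf We join blocks from Lemma \ref{block} by arcs from ports to first vertices $u_1$, using each port at most once. Consider an out-tree that contains every vertex reachable from its root. In the block containing the root, of order $N$ say, the total excess is at most the number of leaves plus the number of arcs leaving the block. It is therefore at most $\sigma N+O(1)$.

In any other block that the out-tree meets, the total excess is at most $\tau$. Indeed, the out-tree enters at $u_1$ and contains the path $u_1\ldots u_s$. Consider the subtree formed by the arcs with tails in the block. Each of its leaves is a vertex of $K$ or the outside child of a port. So its leaves correspond to distinct vertices of $K$. For $\delta=2$, the non-ports $a_1$ and $a_2$ are not both leaves, since $a_3$ needs a parent. Thus the subtree has at most $\tau+1$ leaves.

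(a) Put $t=\lceil\sqrt{\sigma n/\tau}+\frac14\log_\delta n\rceil+2$, so that $t\le\sqrt n$ for large $n$. Take a rooted $\delta$-ary tree with $t$ nodes, filled level by level. Let $R_j$ be the number of descendants of node $j$, including itself. Then $\sum_jR_j\le t(\log_\delta t+2)\le2t\theta$, where $\theta=\frac14\log_\delta n+1$. The numbers $M_j=N_0+\lfloor\tau(t-R_j)/\sigma\rfloor$ satisfy, for large $n$,
\[
\sum_jM_j\ge\frac{\tau}{\sigma}\,t(t-2\theta)=\frac{\tau}{\sigma}\big((t-\theta)^2-\theta^2\big)\ge n .
\]
Let $C$ be a constant, to be fixed below. Place at each node $j$ a block of order between $N_0$ and $M_j$, so that the orders sum to $n-C$. Join the ports of each block to the first vertices of its children. In the top block, add an arc from the last port to $u_1$. Finally add $C$ sinks, each with $\delta$ in-neighbors in the top block, one of which is $u_1$. The resulting digraph $D$ is $\delta$-admissible and has order $n$.

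An out-tree rooted in a block $j$ other than the top one has at most $\sigma M_j+\tau R_j+O(1)\le\tau t+C_1$ leaves, where $C_1$ is an integer constant independent of $C$. Put $C=C_1+\tau$. An out-tree rooted in the top block has at most $\tau t+O(1)$ leaves.

Root an out-branching at the vertex $u_1$ of the top block, attach the sinks to the root, and apply Lemma \ref{core}(a) in the other blocks, which are pockets. This gives more than $\tau(t-1)+C=\tau t+C_1$ leaves. So an out-tree with $\ell(D)$ leaves is rooted in the top block, and it extends to an out-branching. Hence $D\in\cal L$ and $\ell_s(D)\le\tau t+O(1)$.

(b) Take $t=\lceil\sqrt{\sigma n/\tau}\,\rceil$ blocks whose orders differ by at most one and sum to $n$, and join them in a directed cycle. The result is strong and $\delta$-admissible. Every out-branching has at most $\sigma n/t+\tau t+O(1)=2\sqrt{\sigma\tau n}+O(1)$ leaves.\qed

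For $\delta=2,3$ we have $\tau=2$ and $\sigma=\rho$, so Theorems \ref{lower} and \ref{upper} differ only by additive constants. For $\delta\ge4$ they give the bounds stated in the introduction, with $c_\delta=\rho\tau$ and $c'_\delta=\sigma\tau$.

\section{Concluding Remarks and Open Problems}

We have found the extremal number of leaves to within $O(1)$ under both degree conditions of \cite{A07}, for the family $\cal L$, for strong digraphs, and for digraphs without useless arcs. The additive constants have not been optimized, so for small $n$ the bound of \cite{BD} may still be the stronger one. Our results are combinatorial, and they do not improve the $3.72^kn^{O(1)}$ algorithm of \cite{DGKY} for finding an out-branching with $k$ leaves.

For fixed $\delta\ge4$ the leading coefficient remains open. The first case is
\[
\sqrt{3n/2}-O(1)\le f_4(n)\le\sqrt{2n}+O(\log n).
\]
The gap comes entirely from the difference between $\rho$ in Lemma \ref{tower} and $\sigma$ in Lemma \ref{block}. It would be closed by finding the proportion of leaves that can be guaranteed along a chain of pockets in which each gate has $\delta-1$ suppliers.

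\begin{thebibliography}{99}
\bibitem{Alon} N. Alon, Transversal numbers of uniform hypergraphs. {\em Graphs Combin.} 6 (1990), 1--4.
\bibitem{A07} N. Alon, F. V. Fomin, G. Gutin, M. Krivelevich and S. Saurabh, Parameterized algorithms for directed maximum leaf problems. {\em Proc. ICALP 2007}, LNCS 4596, 352--362.
\bibitem{A09} N. Alon, F. V. Fomin, G. Gutin, M. Krivelevich and S. Saurabh, Spanning directed trees with many leaves. {\em SIAM J. Discrete Math.} 23 (2009), 466--476.
\bibitem{AS} N. Alon and J. H. Spencer, {\em The Probabilistic Method}, 2nd ed., Wiley, 2000.
\bibitem{BKPS} M. Bonamy, \L. Kowalik, M. Pilipczuk and A. Soca\l a, Linear kernels for outbranching problems in sparse digraphs. arXiv:1509.01675.
\bibitem{BD} P. Bonsma and F. Dorn, Tight bounds and faster algorithms for directed max-leaf problems. arXiv:0804.2032.
\bibitem{DGKY} J. Daligault, G. Gutin, E. J. Kim and A. Yeo, FPT algorithms and kernels for the directed $k$-leaf problem. {\em J. Comput. System Sci.} 76 (2010), 144--152.
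\bibitem{DT} J. Daligault and S. Thomass\'e, On finding directed trees with many leaves. {\em Proc. IWPEC 2009}, LNCS 5917, 86--97.
\bibitem{GT} L. Georgiadis and R. E. Tarjan, Dominator tree certification and independent spanning trees. arXiv:1210.8303.
\bibitem{KW} D. J. Kleitman and D. B. West, Spanning trees with many leaves. {\em SIAM J. Discrete Math.} 4 (1991), 99--106.
\end{thebibliography}

\end{document}
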